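\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\BZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\defnn}[1]{\textbf{\emph{#1}}}
\renewcommand{\paragraph}[1]{\medskip\textbf{#1}}

\title{A Short Proof of the Time-Backlog Tradeoff\\ for the Variable-Processor Cup Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the \emph{variable-processor cup game}, a filler repeatedly picks a number $p$ and pours $p$ units of water into $n$ cups, at most one unit per cup, after which an emptier takes up to one unit from each of $p$ cups. Kuszmaul and Narayanan (ICALP, 2022) determined, up to constant factors, how full the filler can make a cup in $t$ rounds. In the main range $\log n < t \le n^3$, the answer is $t^{1/3}\log^{2/3}(n^3/t+1)$. Their proof passes through three auxiliary games, a long case analysis of majorization, and the exact optimality of greedy emptying.

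We give a short, self-contained proof of the whole tradeoff that never leaves the original game. Both directions follow the amount of water lying above each height. For the lower bound, the filler always plays at the height where this amount is furthest below a fixed exponential curve. For the upper bound, we observe that a greedy round can increase the amount at no more than one positive even height, and we apply a single potential function.
\end{abstract}

\section{Introduction}\label{sec:intro}

\textbf{The variable-processor cup game.}
Cup games model a scheduler that shares $p$ processors among $n$ tasks. Each task is a cup, and its unfinished work is the water in that cup. An adversarial filler adds water, an emptier removes it, and the quantity of interest is the backlog: the most water held by any one cup. When $p$ is fixed, the greedy rule of serving the fullest cups keeps the backlog at $O(\log n)$~\cite{Kuszmaul20}. Kuszmaul and Westover~\cite{KW} let the filler choose a new $p$ in every round, and found that the optimal backlog in very long games then rises to $\Theta(n)$.

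Kuszmaul and Narayanan~\cite{KN} settled the problem for games of every length. Let
\begin{equation}\label{eq:curve}
b(t)=\begin{cases}
t & \text{if } t\le \log n,\\
t^{1/3}\log^{2/3}\left(\frac{n^3}{t}+1\right) & \text{if } \log n<t\le n^3,\\
n & \text{if } n^3<t.
\end{cases}
\end{equation}

\begin{theorem}[Kuszmaul and Narayanan]\label{thm:main}
Let $n\ge2$ and $t\ge1$. The filler can force backlog $\Omega(b(t))$ after $t$ rounds against every emptier, and the greedy emptier keeps the backlog at $O(b(t))$ for $t$ rounds against every filler. The implied constants are absolute.
\end{theorem}

The proof in~\cite{KN} is the only one we know of. Its lower bound is built in phases against the greedy emptier, and reaches other emptiers through a separate theorem that greedy emptying is exactly optimal. Its upper bound moves first to a game with negative fills, then to a ``stone game'' by way of a majorization lemma with many cases, and then to a stone game with checkpoints. The last game is analyzed with two potential functions for each interval between checkpoints.

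\paragraph{Our results.}
We prove Theorem~\ref{thm:main} from the rules of the game, with one short lemma for the lower bound and three for the upper bound. No auxiliary game, simulation argument, or optimality theorem is needed. The filler follows one rule throughout, and that rule works directly against every emptier. The greedy emptier is analyzed with one potential function. The other results of~\cite{KN}, on exact optimality and on beyond-worst-case models, are neither used nor reproved here.

\paragraph{Related work and sources of ideas.}
Three ingredients have counterparts in~\cite{KN}. The filler's basic move is theirs. Lemma~\ref{lem:record}(b) plays the role of their observation that stones leave no large gaps. The linear term in \eqref{eq:record} is a version of their device of raising the starting fills to keep the cups away from zero.

Cubic time bounds also occur in other processes on a line. In their work on maximum overhang, Paterson, Peres, Thorup, Winkler, and Zwick~\cite{overhang} bound the effect of local mass redistributions by comparing a second moment with a pairwise energy. Florescu, Peres, and R\'acz~\cite{FPR} extend this to higher dimensions, and the two potentials of~\cite{KN} are of the same kind. Our potential is an exponentially weighted relative of that energy. The idea of such a weighting comes from Davies' method for heat kernel bounds~\cite{Davies}.

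More recently, Bansal, Prabhu, Singla, and Sundaram~\cite{BPSS} gave a short proof that greedy online carpooling has discrepancy $O(\min\{t^{1/3},n\})$. Their spreadness lemma says that a large discrepancy must have been preceded by many large discrepancies. Lemma~\ref{lem:record}(b) is a close analogue of it, and of the invariants in~\cite{KW}. A carpooling step moves only two coordinates, so the sum of squares grows by $O(1)$ per step. In the cup game it can grow by $\Theta(n)$ in one round, which is why we need a different potential.

Finally, the amount of water above a height is the classical test function for majorization~\cite{HLP}, and is essentially the one-dimensional potential used by Chacon and Walsh~\cite{CW}. Comparing such a function with a barrier at a point of largest difference is the discrete maximum principle, as used for sandpiles in~\cite{LP}. None of these works is needed to check the proofs below.

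\paragraph{Paper outline.}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:overview} explains the two arguments informally. Sections~\ref{sec:lower} and~\ref{sec:upper} give matching bounds on the time needed to reach a given backlog. Appendix~\ref{sec:invert} contains the arithmetic that rewrites these bounds as Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

We write $y^+=\max\{y,0\}$, and $\log$ has base $2$.

The game has $n\ge2$ cups, whose \defnn{fills} $x_1,\dots,x_n$ are initially $0$. A \defnn{round} has two parts. First the filler picks an integer $1\le p\le n$ and pours $p$ units of water in total, between $0$ and $1$ into each cup. Then the emptier selects $p$ distinct cups, and each selected cup goes from its current fill $y$ to $(y-1)^+$. Both players see all fills. The \defnn{greedy} emptier selects $p$ fullest cups, with ties broken in any way. The \defnn{backlog} after a round is $\max_i x_i$. It rises by at most $1$ per round.

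For a real number $h$, the \defnn{excess} at height $h$ is
\[
E(h)=\sum_{i=1}^n (x_i-h)^+ .
\]
The function $E$ is nonnegative, nonincreasing, and convex, and $E(h)>0$ exactly when the backlog exceeds $h$. Its second differences count the cups near $h$: for every $d>0$,
\begin{equation}\label{eq:tent}
E(h-d)-2E(h)+E(h+d)=\sum_{i=1}^n \bigl(d-|x_i-h|\bigr)^+ ,
\end{equation}
as one checks for each cup separately.

\section{Technical Overview}\label{sec:overview}

Both bounds say that backlog of order $k$ takes about $k/\eps^2$ rounds, where $\eps\approx\min\{1,\log(n/k)/k\}$.

\paragraph{The lower bound.}
If $m$ cups share a fill $h$, the filler can raise $E(h)$ by about $m/4$, and the emptier cannot make it pay at any other half-integer height. So the filler wants to find crowded heights. It fixes a target curve that decays exponentially at rate $\eps$. Where $E$ is furthest below the target, $E$ is at least as convex as the target, and by \eqref{eq:tent} this means that many cups sit there. Playing at that height gains an $\Omega(\eps^2)$ fraction of the target value. Each of the $O(k)$ heights is therefore played $O(1/\eps^2)$ times.

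\paragraph{The upper bound.}
A greedy round increases the excess at no more than one positive even height, although it may decrease the excess at many. We discard the decreases by recording the largest excess seen so far at each even height. A maximum of convex functions is convex, so the records form a convex sequence in which at most one term changes per round. For any such sequence, the sum of the squared slopes, weighted by $(1+\eps)^j$, grows by a factor of at most $1+\eps^3$ per round. Reaching backlog of order $k$ multiplies this sum by about $(k/n)^2(1+\eps)^k$, which takes $\Omega(k/\eps^2)$ rounds.

\section{Lower Bounding Backlog}\label{sec:lower}

This section gives the filler's strategy.

\begin{theorem}\label{thm:lower}
For every integer $1\le k\le n/16$, the filler can force backlog at least $k/2$ within $14k+224k^3/\log^2(n/k)$ rounds, against every emptier.
\end{theorem}

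The filler will pour only the amounts $0$, $1/2$, and $1$, so all fills stay in $\frac12\BZ$. For $j\in\BZ$, let $f(j)=2E(j/2)$, and let $m(j)$ be the number of cups with fill exactly $j/2$. Taking $d=1/2$ in \eqref{eq:tent} gives
\begin{equation}\label{eq:count}
m(j)=f(j-1)-2f(j)+f(j+1).
\end{equation}
When $m(j)\ge2$, the filler can \defnn{split level $j$} as follows. Let $c=\lfloor m(j)/2\rfloor$, and let $u$ be the number of cups with fill above $j/2$. The filler sets $p=u+c$, pours $1$ into each of those $u$ cups, and pours $1/2$ into each of $2c$ cups with fill $j/2$.

\begin{lemma}\label{lem:split}
Whatever the emptier does, a round in which the filler splits level $j$ increases $f(j)$ by at least $m(j)/3$ and does not decrease $f(i)$ for any $i\in\BZ$.
\end{lemma}

\begin{proof}
For $i>j$, every cup that contributes to $E(i/2)$ receives a full unit, so it ends the round no lower than it began. For $i\le j$, all of the new water lands above height $i/2$, so the filler adds $p$ to $E(i/2)$ and the emptier subtracts at most $p$.

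Now take $i=j$. After the pouring, only $u$ cups have fill above $(j+1)/2$. Hence at least $c$ of the selected cups lose at most $1/2$ unit each from above height $j/2$. So $E(j/2)$ gains at least $c/2$, and $f(j)$ gains at least $c\ge m(j)/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\eps=\min\{1,\log(n/k)/(4k)\}$ and $q=1+\eps$. Define the target
\[
P(j)=2\eps^{-2}\bigl(q^{k-j}-1\bigr)\qquad\text{for integers } -k\le j\le k .
\]
The strategy is this: \emph{as long as $P(j)>f(j)$ for some $j$, split a level $j$ that maximizes $P(j)-f(j)$.}

We first check that the split is always available. Since $n/k\ge16$, we have $\eps\ge1/k$ and $q^{2k}\le e^{2\eps k}\le (n/k)^{3/4}\le n/(2k)$. Thus $P(-k)\le nk$, which is the initial value of $f(-k)$. Also $P(k)=0$. As $f$ never decreases, the chosen level satisfies $-k<j<k$. The second difference of $P-f$ is nonpositive at this interior maximum, so \eqref{eq:count} gives
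\[
m(j)\ \ge\ P(j-1)-2P(j)+P(j+1)\ =\ 2q^{k-j-1}\ \ge\ 2 .
\]

By Lemma~\ref{lem:split} and $q\le2$, the split raises $f(j)$ by at least $q^{k-j}/3\ge\eps^2P(j)/6$. Each level is therefore chosen at most $\lceil6/\eps^2\rceil\le7/\eps^2$ times, and the strategy stops within
\[
14k/\eps^2\ \le\ 14k+224k^3/\log^2(n/k)
\]
rounds. At that point $f(k-1)\ge P(k-1)>0$, so some fill exceeds $(k-1)/2$ and is thus at least $k/2$.
\end{proof}

\section{Upper Bounding Backlog}\label{sec:upper}

We now let the filler play arbitrarily, with real amounts of water, against the greedy emptier.

\begin{theorem}\label{thm:upper}
Let $k\ge1$ be an integer. If the emptier is greedy and the backlog first exceeds $6k$ after round $T$, then
\[
k<\frac{7n}{2}\qquad\text{and}\qquad T\ge\max\left\{k,\ \frac{k^3}{256\ln^2(7n/k)}\right\}.
\]
\end{theorem}

Fix such a play of the game. Subsection~\ref{subsec:record} extracts a convex sequence from it, Subsection~\ref{subsec:potential} limits how fast that sequence can grow, and Subsection~\ref{subsec:finish} combines the two.

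\subsection{The Record Excess}\label{subsec:record}

The \defnn{threshold} of a round is the smallest fill among the selected cups, measured after the pouring and before the emptying. The next lemma is our only use of greediness.

\begin{lemma}\label{lem:local}
If a round with threshold $\tau$ increases $E(h)$, where $h\ge0$, then $h<\tau<h+1$.
\end{lemma}

\begin{proof}
If $\tau\le h$, then the unselected cups end the round with fill at most $h$, and the selected cups end no higher than they began. If $\tau\ge h+1$, then the emptier subtracts exactly $p$ from $E(h)$, and the filler has added at most $p$. In neither case does $E(h)$ increase.
\end{proof}

For $0\le s\le T$, let $E_s$ be the excess after $s$ rounds. For $j\in\BZ$, define the \defnn{record} $R_s$ and its \defnn{drops} $D_s$ by
\begin{equation}\label{eq:record}
R_s(j)=\max\bigl\{7n(k-j),\ E_0(2j),\ \dots,\ E_s(2j)\bigr\},\qquad D_s(j)=R_s(j)-R_s(j+1).
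\end{equation}
The linear term freezes the record at heights $2j\le0$. Indeed, no fill exceeds $6k+1\le7k$ through round $T$, so for $j\le0$ we have $E_s(2j)\le n(7k-2j)\le7n(k-j)$, and hence $R_s(j)=7n(k-j)$.

Being a maximum of nonincreasing convex sequences, $R_s$ is nonincreasing and convex. Since $D_s(j)=7n$ for $j<0$, this gives
\begin{equation}\label{eq:drops}
7n\ \ge\ D_s(j-1)\ \ge\ D_s(j)\ \ge\ 0\qquad\text{for all } j .
\end{equation}
Note also that $R_0(j)=7n(k-j)^+$, and that $R_s(j)=0$ for $j\ge4k$.

\begin{lemma}\label{lem:record}
\emph{(a)} For $1\le s\le T$, the sequences $R_{s-1}$ and $R_s$ differ in at most one term.

\emph{(b)} For $k\le j\le3k$, we have $D_T(j-1)\ge D_T(j)+1$.
\end{lemma}

\begin{proof}
Suppose that $R_s(j)>R_{s-1}(j)$. Then $j\ge1$ and $R_s(j)=E_s(2j)>E_{s-1}(2j)$. By Lemma~\ref{lem:local}, the threshold $\tau$ of round $s$ lies in $(2j,2j+1)$. This determines $j$, proving (a).

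For (b), note that $R_T(j)\ge E_T(2j)>0=R_0(j)$. Let $s$ be the last round in which the record at $j$ rose, so that $R_T(j)=E_s(2j)$. The cup that set the threshold $\tau$ of this round ended it with fill $\tau-1$, which is within $1$ of $2j$. Using $R_T(j\pm1)\ge E_s(2j\pm2)$ and then \eqref{eq:tent} with $d=2$, we get
\begin{align*}
D_T(j-1)-D_T(j)&=R_T(j-1)-2R_T(j)+R_T(j+1)\\
&\ge E_s(2j-2)-2E_s(2j)+E_s(2j+2)\ \ge\ 1.\qedhere
\end{align*}
\end{proof}

\subsection{The Potential Function}\label{subsec:potential}

Let $0<\eps\le1$ and $q=1+\eps$, and define
\[
\Phi_s=\sum_{j\in\BZ}q^jD_s(j)^2 .
\]
The sum converges because the drops are bounded and vanish for large $j$. As the drops are nonincreasing, every $j$ satisfies
\begin{equation}\label{eq:tail}
\Phi_s\ \ge\ D_s(j)^2\sum_{i\le j}q^i\ =\ \frac{q^{j+1}}{\eps}\,D_s(j)^2 .
\end{equation}

\begin{lemma}\label{lem:growth}
For $1\le s\le T$, we have $\Phi_s\le(1+\eps^3)\,\Phi_{s-1}$.
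\end{lemma}

\begin{proof}
By Lemma~\ref{lem:record}(a), round $s$ raises the record at a single $j$ by some $\delta\ge0$. The two adjacent drops $u=D_{s-1}(j-1)$ and $v=D_{s-1}(j)$ become $u-\delta$ and $v+\delta$, and the others do not change. By \eqref{eq:drops}, $u\ge v+2\delta$. Therefore
\begin{align*}
\frac{\Phi_s-\Phi_{s-1}}{q^{j-1}}
&=-2u\delta+\delta^2+q\,(2v\delta+\delta^2)\\
&\le 2\eps v\delta-(3-q)\delta^2\ \le\ 2\eps v\delta-\delta^2\ \le\ \eps^2v^2 .
\end{align*}
Finally, $q^{j-1}v^2\le\eps\,\Phi_{s-1}$ by \eqref{eq:tail}.
\end{proof}

\subsection{Finishing the Proof}\label{subsec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Summing Lemma~\ref{lem:record}(b) over $k\le j\le3k$ gives $2k<D_T(k-1)\le7n$, which is the first claim. Summing it over $2k<j\le3k$ gives $D_T(2k)\ge k$. By \eqref{eq:tail} and the formula for $R_0$,
\[
\Phi_T\ge\frac{k^2q^{2k}}{\eps}\qquad\text{and}\qquad\Phi_0=(7n)^2\sum_{j<k}q^j=\frac{(7n)^2q^k}{\eps}.
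\]
Lemma~\ref{lem:growth} now yields $q^k\le(7n/k)^2(1+\eps^3)^T$. Put $L=\ln(7n/k)>0$. Taking logarithms and using $\ln q\ge\eps/2$, we find that
\[
\eps k/2\ \le\ 2L+\eps^3T\qquad\text{for every } 0<\eps\le1 .
\]
If $k\ge8L$, the choice $\eps=8L/k$ gives $T\ge k^3/(256L^2)$. We always have $T\ge k$, because the backlog rises by at most $1$ per round, and this is the stronger of the two bounds when $k<8L$.
\end{proof}

\appendix

\section{From Time Bounds to the Tradeoff Curve}\label{sec:invert}

Theorems~\ref{thm:lower} and~\ref{thm:upper} bound time in terms of backlog. Here we invert them.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set
\[
t'=\min\{t,n^3\},\qquad z=n/(t')^{1/3},\qquad\Lambda=\log(z^3+1),\qquad\beta=(t')^{1/3}\Lambda^{2/3},\qquad\mu=\min\{t,\beta\}.
\]
All five quantities are at least $1$. We claim that $\mu\le b(t)\le3\mu$. If $t\le\log n$, then $\Lambda\ge\log n\ge t$, so $\beta\ge t=b(t)$. If $\log n<t\le n^3$, then $\Lambda\le4\log n<4t$, so $b(t)=\beta\le3t$. If $t>n^3$, then $b(t)=\beta=n<t$. It therefore suffices to prove both bounds with $\mu$ in place of $b(t)$.

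\paragraph{The upper bound.}
The backlog is at most $t$, so it is enough to show that it is also at most $6k$, where $k=\lceil14\beta\rceil$. Suppose that it exceeds $6k$ within $t$ rounds. If $t\ge n^3$, then $k\ge14n$, contradicting Theorem~\ref{thm:upper}. Otherwise $t'=t$, and $k\ge t^{1/3}$ gives $\ln(7n/k)\le\ln(7z)\le3\Lambda$. Theorem~\ref{thm:upper} shows that $\ln(7n/k)>0$ and that
\[
t\ \ge\ \frac{(14\beta)^3}{256\,(3\Lambda)^2}\ =\ \frac{2744}{2304}\,t,
\]
which is again a contradiction.

\paragraph{The lower bound.}
A round with $p=n$ changes no fill, so the filler need only reach backlog $\Omega(\mu)$ within $t$ rounds. Let $k=\lfloor\mu/112\rfloor$. If $k=0$, then backlog $1/2$ is enough, and the filler obtains it in one round by pouring $1/2$ into each of two cups. Suppose that $k\ge1$. Since $\Lambda^{2/3}\le\Lambda\le1+3\log z\le7\sqrt z$, we have
\[
\frac nk\ \ge\ \frac{112\,z}{\Lambda^{2/3}}\ \ge\ 16\sqrt z,
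\qquad\text{and so}\qquad
\log\frac nk\ \ge\ 4+\frac{\log z}{2}\ \ge\ \frac\Lambda6 .
\]
Thus Theorem~\ref{thm:lower} applies, and the filler reaches backlog $k/2=\Omega(\mu)$ within
\[
14k+\frac{224\cdot36\,k^3}{\Lambda^2}\ \le\ \frac t8+\frac{224\cdot36}{112^3}\,t'\ \le\ t
\]
rounds.
\end{proof}

\end{document}
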